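\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,array}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ch}{char}

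\title[Quasi-monomial actions over arbitrary fields]
{Rationality and isomorphism problems for two-dimensional
quasi-monomial group actions over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Hoshi and Kitayama determined when the fixed field $K(x,y)^G$ of a
quasi-monomial action is rational over $k=K^G$, assuming that
$\ch k\neq 2,3$ and that the coefficients of the action lie in $k$.
We remove both assumptions. Over any field, $K(x,y)^G$ is $k$-rational if
and only if it is $k$-unirational, if and only if at most two explicit norm
equations are solvable. We also solve the isomorphism problem: two such
fixed fields are isomorphic if and only if they are stably isomorphic, if
and only if they have the same relative Brauer groups over all extensions
of $k$ of degree at most three.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{seInt}

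Let $K/k$ be a finite extension of fields and $G$ be a finite group of
$k$-automorphisms of the rational function field $K(x_1,\ldots,x_n)$.

\begin{definition}[{Hoshi, Kang and Kitayama \cite[Definition 1.1]{HKK}}]
The action of $G$ is {\it quasi-monomial} if $K$ is stable under $G$,
$K^G=k$, and every $g\in G$ acts by
\[
g(x_j)=c_j(g)\prod_{i=1}^n x_i^{a_{ij}},\qquad
c_j(g)\in K^\times,\quad [a_{ij}]\in GL_n(\bZ).
\]
It is {\it purely quasi-monomial} if all the coefficients $c_j(g)$ are $1$,
and {\it monomial} if $K=k$.
\end{definition}

Let $N$ be the kernel of $g\mapsto[a_{ij}]$. The field
$K(x_1,\ldots,x_n)^N$ is generated over $K^N$ by $n$ monomials, and on these
$G/N$ acts quasi-monomially with faithful matrix representation
\cite[Proposition 1.12]{HKK}. So nothing is lost by assuming, as we do from
now on, that $G\leq GL_n(\bZ)$. We take $n=2$ and put
\[
L=K(x,y)^G,\qquad H=\Gal\bigl(K(x,y)/KL\bigr)=\{g\in G : g|_K={\rm id}\}.
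\]
Thus $\Gal(K/k)=G/H$, and $L/k$ is a regular extension.

An extension of $k$ is {\it $k$-rational} if it is purely transcendental
and finitely generated, and {\it $k$-unirational} if it lies in a
$k$-rational field. Two extensions are {\it stably $k$-isomorphic} if they
become $k$-isomorphic after adjoining finitely many variables to each;
{\it stably $k$-rational} means stably $k$-isomorphic to $k$. For an
extension $F/k$, let $L_F$ be the fraction field of $L\otimes_kF$, and let
$\Br(L_F/F)$ be the kernel of $\Br(F)\to\Br(L_F)$.

The rationality of $L$ has been decided in the following cases.

\begin{theorem}[{Voskresenskii \cite{Vo}}]\label{thVo}
Every two-dimensional torus over a field $k$ is $k$-rational. That is, $L$
is $k$-rational if the action is purely quasi-monomial and $H=\{1\}$.
\end{theorem}

\begin{theorem}[{Hajja \cite{Ha}}]\label{thHa}
For any field $k$, the field $L$ is $k$-rational if $H=G$.
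\end{theorem}

\begin{theorem}[{Hoshi, Kang and Kitayama \cite[Theorem 1.14]{HKK}}]
For a purely quasi-monomial action, $L$ is $k$-rational unless
$\ch k\neq2$ and $(G,H)\simeq(C_4,C_2)$ or $(D_4,C_2)$. In these two cases
rationality is equivalent to the vanishing of one Hilbert symbol.
\end{theorem}

\begin{theorem}[{Hoshi and Kitayama \cite[Theorem 1.6]{HK}}]\label{thHK}
Suppose that $\ch k\neq2,3$ and that all $c_j(g)$ lie in $k^\times$. Then
$L$ is $k$-rational if and only if it is $k$-unirational, if and only if
certain explicit norm residue symbols of degree $2$ or $3$ vanish.
\end{theorem}

We shall treat all fields and all coefficients. Put $\iota=-I$ and
\[
\lambda=\begin{bmatrix}1&0\\0&-1\end{bmatrix},\quad
\tau=\begin{bmatrix}0&1\\1&0\end{bmatrix},\quad
\sigma=\begin{bmatrix}0&-1\\1&0\end{bmatrix},\quad
\rho=\begin{bmatrix}1&-1\\1&0\end{bmatrix}.
\]
After a monomial change of variables, $G$ is one of thirteen groups, which
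we name as in \cite{HKK,HK}. Eight of them lie in $D_4$:
\begin{gather*}
C_1=\{I\},\quad C_2^{(1)}=\la\iota\ra,\quad C_2^{(2)}=\la\lambda\ra,\quad
C_2^{(3)}=\la\tau\ra,\quad C_4=\la\sigma\ra,\\
V_4^{(1)}=\la\lambda,\iota\ra,\quad V_4^{(2)}=\la\tau,\iota\ra,\quad
D_4=\la\sigma,\tau\ra.
\end{gather*}
The other five have order divisible by $3$:
\[
C_3=\la\rho^2\ra,\quad C_6=\la\rho\ra,\quad S_3^{(1)}=\la\rho^2,\tau\ra,\quad
S_3^{(2)}=\la\rho^2,\iota\tau\ra,\quad D_6=\la\rho,\tau\ra.
\]
Define elements of $K^\times$ by
\begin{align*}
a&=x\,\iota(x),\quad b=y\,\iota(y)&&\text{if }\iota\in G,\\
b&=y\,\lambda(y)&&\text{if }G=C_2^{(2)},\\
c&=x\,\rho^2(x)\,\rho^4(x)&&\text{if }\rho^2\in G.
\end{align*}
We may assume that the variables are normalized as follows
(see Section \ref{ssnorm}).
\begin{enumerate}
\item[(N1)] If $G=V_4^{(1)}$ or $V_4^{(2)}$ and $|H|=2$, then $H$ is
generated by $\iota$, $\lambda$ or $\tau$.
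\item[(N2)] If $\lambda\in G\setminus H$, then $\lambda(x)=x$. If
$G=V_4^{(1)}$ and $\iota\lambda\notin H$, then $\iota\lambda(y)=y$.
\item[(N3)] If $G=C_4$, then $y=\sigma(x)$. If $G=C_2^{(3)}$, $V_4^{(2)}$ or
$D_4$, then $y=\tau(x)$.
\item[(N4)] If $G=C_4$ or $D_4$ and $H=\la\iota\ra$, then $a\neq b$.
\end{enumerate}

Let $E$ be a finite-dimensional commutative $k$-algebra, $E'/E$ be a cyclic
Galois extension and $e\in E^\times$. We say that the {\it symbol}
$(E'/E,e)$ {\it splits} if $e$ is a norm from $E'$, and that it {\it splits
over $k'$} if $e$ is a norm from $E'\otimes_kk'$ to $E\otimes_kk'$. For a
field $E$, the symbol splits exactly when the corresponding cyclic algebra
does. Unadorned tensor products are taken over $k$, and $K^g$ is the fixed
field of $g$.

\begin{theorem}\label{thmain}
Let $k$ be any field and let $G\leq GL_2(\bZ)$ be a finite group acting on
$K(x,y)$ by quasi-monomial $k$-automorphisms, normalized as above. Attach
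to the action the symbols in the following table, and no symbol if $(G,H)$
does not appear in it.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{r|l|l|l}
 & $G$ & $H$ & symbols\\\hline
{\rm(1)} & $C_2^{(1)}$ & $\{1\}$ & $(K/k,a)$, \ $(K/k,b)$\\
{\rm(2)} & $C_2^{(2)}$ & $\{1\}$ & $(K/k,b)$\\
{\rm(3)} & $V_4^{(1)}$ & $\{1\}$ & $(K^\lambda/k,a)$, \ $(K^{\iota\lambda}/k,b)$\\
{\rm(4)} & $C_4$, $V_4^{(2)}$ & $\{1\}$ & $(K/K^\iota,a)$\\
{\rm(5)} & $D_4$ & $\{1\}$ & $(K^\lambda/K^{\la\lambda,\iota\ra},a)$\\
{\rm(6)} & $C_3$, $S_3^{(1)}$, $S_3^{(2)}$ & $\{1\}$ & $(K/K^{\rho^2},c)$\\
{\rm(7)} & $C_6$, $D_6$ & $\{1\}$ & $(K/K^{\rho^2},c)$, \ $(K/K^\iota,a)$\\\hline
{\rm(8)} & $V_4^{(1)}$ & $\la\iota\ra$ & $(K\otimes E/E,a)$\\
{\rm(9)} & $C_4$ & $\la\iota\ra$ & $(K\otimes E/E,\theta)$\\
{\rm(10)} & $D_4$ & $\la\iota\ra$ & $(K^\tau\otimes E/E,a+b+2\theta)$\\\hline
{\rm(11)} & $V_4^{(1)}$ & $\la\lambda\ra$, $\lambda(x)=x$ & $(K/k,a)$\\
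{\rm(12)} & $V_4^{(1)}$ & $\la\lambda\ra$, $\lambda(x)\neq x$ & $(K\otimes E/E,-a)$\\
{\rm(13)} & $D_4$ & $\la\tau,\iota\ra$ & $(K/k,a)$
\end{tabular}
\end{center}
In {\rm(8)--(10)}, $E=k[\theta]/(\theta^2-ab)$. In {\rm(12)}, necessarily
$\ch k\neq2$; we write $K=k(\sqrt d)$ and $E=k[\theta]/(\theta^2-bd)$.
Then the following statements about $L=K(x,y)^G$ are equivalent:\\
{\rm(i)} $L$ is $k$-rational;\\
{\rm(ii)} $L$ is stably $k$-rational;\\
{\rm(iii)} $L$ is $k$-unirational;\\
{\rm(iv)} $\Br(L_F/F)=0$ for every finite extension $F/k$;\\
{\rm(v)} all the attached symbols split.

Moreover, for any extension $k'/k$, the same equivalences hold for
$L_{k'}$ over $k'$, the symbols being required to split over $k'$.
\end{theorem}

The next theorem classifies the fixed fields, rational or not.

\begin{theorem}\label{thiso}
Let $k$ be any field, and let $L$ and $L'$ be the fixed fields of two
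two-dimensional quasi-monomial actions over $k$; the groups and the fields
$K$ may differ. Then the following statements are equivalent:\\
{\rm(i)} $L$ and $L'$ are $k$-isomorphic;\\
{\rm(ii)} $L$ and $L'$ are stably $k$-isomorphic;\\
{\rm(iii)} $\Br(L_F/F)=\Br(L'_F/F)$ for every field $F$ with $[F:k]\leq3$.

Moreover, the fields $L$ which occur are precisely the function fields of
torsors under two-dimensional $k$-tori and, if $\ch k=2$, the function
fields of the quadrics $N_{K_1/k}(z)=a+br^2$ in the variables $z,r$, where
$K_1/k$ is separable quadratic and $a,b\in k^\times$.
\end{theorem}

\begin{remark}
(1) Under the hypotheses of Theorem \ref{thHK}, the field $L$ is always
rational for $G=S_3^{(2)}$, $C_6$ and $D_6$. This fails for general
coefficients (Example \ref{exhex}). In characteristic $2$ there are fixed
fields whose non-rationality is detected by (iv) only for inseparable $F/k$
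(Example \ref{exinsep}).

(2) When $H=\{1\}$, $L$ is the function field of a torsor under a torus,
and the criterion is essentially classical; see \cite{CTKM}, \cite{Bl} and
\cite[Remark 1.7]{HK}. The main part of Theorem \ref{thmain} is the case
$\{1\}\neq H\neq G$. In characteristic $0$, Trepalin \cite{Tr1} proved that
finite quotients of del Pezzo surfaces of degree at least $5$ with a
rational point are rational. He does so by reducing the quotients to toric
surfaces, which is closely related to the equivalence of (i) and (iii) in
characteristic $0$. Quotients of Severi--Brauer surfaces in characteristic
$0$ are treated in \cite{Tr3}. Our proof is by explicit invariants and uses
neither resolution of singularities nor the minimal model program.

(3) Over perfect fields, the birational classification of the surfaces met
in Theorem \ref{thiso} is known: see Koll\'ar \cite{Ko} for products of
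conics, Trepalin \cite{Tr2} for degree $8$, Kurz and Yasinsky \cite{KY} for
degree $6$, and also \cite{AB,ESS}. The use of relative Brauer groups over
extensions of $k$ as invariants follows \cite{Tr2}. Lemma \ref{lboth} is a
form of Blunk's biregular classification \cite{Bl}, and the maps in
Lemma \ref{lone} are coordinate versions of Iskovskikh's links \cite{Is}.
What Theorem \ref{thiso} adds is the identification of all the fixed
fields, the statement on stable isomorphism, and a proof which is valid
over imperfect fields.

(4) In dimension three, unirationality no longer implies rationality, even
for tori \cite{Ku}.
\end{remark}

We record three applications. In the last one the coefficients are
functions, so Theorem \ref{thHK} does not apply to it.

\begin{corollary}\label{cor}
{\rm(1)} If $\Br(F)$ has no element of order $2$ or $3$ whenever
$[F:k]\leq3$, for example if $k$ is a $C_1$-field, then $L$ is
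$k$-rational.\\
{\rm(2)} If $k$ is a global field, then $L$ is $k$-rational if and only if
$L_{k_v}$ is $k_v$-rational for every place $v$.\\
{\rm(3)} Let a finite group $G$ act on $k(x_1,\ldots,x_n)$ by monomial
$k$-automorphisms, preserving $K=k(x_1,\ldots,x_{n-2})$, and let
$\varphi:G\to GL_2(\bZ)$ be the action on $\bZ^n/\bZ^{n-2}$. Suppose that
$3$ divides $|\varphi(G)|$ and that some $g\in G$ acts trivially on $K$ and
has $\varphi(g)\neq I$. Then $k(x_1,\ldots,x_n)^G$ is rational over $K^G$.
In particular, it is $k$-rational if $n\leq4$.
\end{corollary}

Section \ref{sePre} collects lemmas on transcendental bases, norm varieties
and Brauer groups. Theorem \ref{thmain} is proved case by case in
Section \ref{seMain}. Section \ref{seIso} contains the proofs of
Theorem \ref{thiso} and Corollary \ref{cor}, followed by the two examples.

\section{Preliminaries}\label{sePre}

\subsection{Some explicit transcendental bases}

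By Hilbert's Theorem 90, a finite-dimensional $K$-vector space with a
semilinear action of $\Gal(K/k)$ has a basis of invariant vectors. In
particular,
\begin{equation}\label{swap}
\begin{gathered}
\text{$K(p,q)^{\la g\ra}$ is $k$-rational if $\Gal(K/k)=\la g\ra$ has order $2$}\\
\text{and $g$ exchanges the variables $p$ and $q$.}
\end{gathered}
\end{equation}

\begin{lemma}[{Ahmad, Hajja and Kang \cite[Theorem 3.1]{AHK}}]\label{lAHK}
Let a finite group $G$ act on $F(t)$, preserving the field $F$, with
$g(t)\in F^\times t+F$ for all $g\in G$. Then $F(t)^G=F^G(f)$ for some
$f\in F[t]$.
\end{lemma}

\begin{lemma}[{Hajja and Kang \cite[Lemma 2.7]{HaK}, Kang \cite[Theorem 2.4]{Ka}}]\label{linv}
Let $F$ be any field and $g$ be the $F$-automorphism of $F(x,y)$ given by
$x\mapsto x'=a/x$, $y\mapsto y'=b/y$, where $a\in F^\times$ and
$b=b_1(x+x')+b_0\neq0$ with $b_0,b_1\in F$. Then $F(x,y)^{\la g\ra}$ is
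generated over $F$ by the ratios of $x-x'$, $y-y'$ and $xy-x'y'$.
\end{lemma}

\begin{proof}
We include the short argument, since we need it in characteristic $2$.
Put $\Delta=xy-x'y'$, $u=(x-x')/\Delta$ and $v=(y-y')/\Delta$. Then $u,v$
are invariant, $yu=1-x'v$ and $y'u=1-xv$. Multiplying these equalities
gives
\[
(x+x')(b_1u^2+v)=1+av^2-b_0u^2.
\]
Here $b_1u^2+v\neq0$, because $\Delta^2(b_1u^2+v)$ has degree $2$ in $y$.
So $x+x'\in F(u,v)$, and $F(x,y)=F(u,v)(x)$ has degree at most $2$ over
$F(u,v)$.
\end{proof}

The next lemma holds in all characteristics and for every $c$. For other
generators when $c=1$, see \cite[Lemma 3.3]{HKK}.

\begin{lemma}\label{lC3}
Let $F$ be any field, $c\in F^\times$ and $z=c/(xy)$. Let $g$ be the
$F$-automorphism $x\mapsto y\mapsto z\mapsto x$ of $F(x,y)$. Put
\begin{align*}
A_1&=x^2+y^2+z^2-xy-yz-zx,&U_1&=\frac xz+\frac yx+\frac zy-3,
\end{align*}
and let $A_2$, $U_2$ be obtained from $A_1$, $U_1$ by replacing $x,y,z$
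with $1/x,1/y,1/z$. Then $F(x,y)^{\la g\ra}=F(p_1,p_2)$, where
\[
p_i=\frac{A_i-U_2}{U_1-U_2}\qquad(i=1,2).
\]
\end{lemma}

\begin{proof}
Put $s=x+y+z$ and $t=xy+yz+zx$. In $\bZ[x^{\pm1},y^{\pm1},z^{\pm1}]$, with
$c=xyz$, we have
\begin{gather*}
A_1=s^2-3t,\qquad c^2A_2=t^2-3cs,\qquad c(U_1+U_2)=st-9c,\\
c^2U_1U_2=cs^3+t^3-9cst+27c^2.
\end{gather*}
These formulas give
\begin{align}
A_1A_2&=U_1^2-U_1U_2+U_2^2,\label{eqquad}\\
cs\,U_1U_2&=A_1^2+c^2A_2(U_1+U_2),\qquad
t\,U_1U_2=c^2A_2^2+A_1(U_1+U_2).\label{eqst}
\end{align}
The non-constant terms of $A_1,A_2,U_1,U_2$ have pairwise distinct
exponents in $x,y$. So these four elements of $F(x,y)$ are linearly
independent over $F$.

Put $\mu=U_2/(U_1-U_2)$. Then
$(A_1:A_2:U_1:U_2)=(p_1+\mu:p_2+\mu:1+\mu:\mu)$, and \eqref{eqquad} becomes
$(p_1+p_2-1)\mu=1-p_1p_2$. Since $p_1+p_2\neq1$, the field $F(p_1,p_2)$
contains all the ratios of $A_1,A_2,U_1,U_2$. By \eqref{eqst} it contains
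$s$ and $t$, hence $A_1$, hence $U_1$. Now $[F(x,y):F(s,t)]\leq6$, and
$U_1\notin F(s,t)$ because exchanging $x$ and $y$ sends $U_1$ to $U_2$.
Thus $[F(x,y):F(p_1,p_2)]\leq3$. Finally, $p_1$ and $p_2$ are fixed by $g$.
\end{proof}

\subsection{Norm varieties}

Let $K_1/k$ be a separable quadratic extension, $E$ be a commutative
$k$-algebra of dimension $1$ or $2$, and $e\in E^\times$. We do not assume
that $E$ is reduced. Let $X(K_1\otimes E/E,e)$ be the affine $k$-variety
whose points in a $k$-algebra $R$ are the $z\in K_1\otimes E\otimes R$ with
$z\bar z=e$, the bar being the conjugation of $K_1$. It is the Weil
restriction from $E$ to $k$ of an affine conic, and up to isomorphism it
depends only on $e$ modulo norms. Over $K_1$, the first projection of
$K_1\otimes K_1=K_1\times K_1$ identifies it with the open set of units in
the affine space $E\otimes K_1$. So it is smooth and geometrically integral.

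\begin{lemma}\label{lrat}
If $X=X(K_1\otimes E/E,e)$ has a point over a field $k'\supset k$, then
$X_{k'}$ is $k'$-rational.
\end{lemma}

\begin{proof}
Dividing $z$ by the given point, we may assume that $e=1$. Take
$\xi\in K_1\setminus k$. The formulas
\[
z=\frac{t+\xi}{t+\bar\xi},\qquad t=\frac{\xi-z\bar\xi}{z-1}
\]
are mutually inverse isomorphisms between the non-empty open set of the
affine space $E$ on which $(t+\xi)(t+\bar\xi)$ is a unit and the open set
of $X$ on which $z-1$ is a unit.
\end{proof}

\begin{lemma}\label{ldesc}
Let $\Gamma=\Gal(K/k)$ act on a rational function field $K(w_0,w_1)$,
extending its action on $K$, and let $K_1\subset K$ be quadratic over $k$.
Let $E$ have the $k$-basis $1,\theta$, let $\Gamma$ act trivially on $E$,
and put $w=w_0+w_1\theta\in K(w_0,w_1)\otimes E$. Suppose that $g(w)=w$ for
all $g\in\Gal(K/K_1)$, and that $w\,g(w)=e\in E^\times$ for all other
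$g\in\Gamma$. Then $K(w_0,w_1)^\Gamma$ is the function field of
$X=X(K_1\otimes E/E,e)$.
\end{lemma}

\begin{proof}
Put $L=K(w_0,w_1)^\Gamma$. By hypothesis $w$ lies in
$K_1\otimes E\otimes L$ and defines a morphism $\Spec L\to X$. Over $K$,
the variety $X$ is an open subset of $\bA^2_K$, and this morphism is the
point $(w_0,w_1)$ with values in $L\otimes K=K(w_0,w_1)$. Hence it is an
isomorphism onto the generic point, over $K$ and therefore over $k$.
\end{proof}

\subsection{Severi--Brauer varieties and relative Brauer groups}

Let $F_s$ be a separable closure of a field $F$, and
$\Gamma_F=\Gal(F_s/F)$. For a smooth projective geometrically integral
$F$-variety $X$, there is an exact sequence \cite[Proposition 5.1]{CTKM}
\begin{equation}\label{eqdelta}
\Pic(X)\longrightarrow\Pic(X_{F_s})^{\Gamma_F}\xrightarrow{\ \delta\ }\Br(F)
\longrightarrow\Br(F(X)).
\end{equation}
Here $\delta$ is the composite of the two connecting maps of
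\[
1\to F_s^\times\to F_s(X)^\times\to\Div(X_{F_s})\to\Pic(X_{F_s})\to0.
\]
It commutes with pull-backs and with extensions of $F$. On a Severi--Brauer
variety $S$, it sends the hyperplane class to the class $[S]\in\Br(F)$
(this fixes our sign convention). The class $[S]$ is killed by $\dim S+1$,
and together with $\dim S$ it determines $S$; see \cite[Chapter 5]{GS}. We
also recall that $\Br(F)\to\Br(F(t))$ is injective.

\begin{lemma}\label{lquad}
Let $\ch k=2$, let $K_1/k$ be separable quadratic and $a,b\in k^\times$.
Let $Y$ be the affine surface $N_{K_1/k}(z)=a+br^2$, and $F$ be an
extension of $k$.\\
{\rm(1)} If $ab$ is a square in $F$, then $Y_F$ is birational to
$X(K_1/k,a)_F\times\bA^1_F$.\\
{\rm(2)} Otherwise $\Br(F(Y)/F)=0$.
\end{lemma}

\begin{proof}
(1) If $ab=m^2$, then $a+br^2=a(1+mr/a)^2$. Divide $z$ by $1+mr/a$.

(2) The polynomial $a+br^2$ is irreducible over $F_s$. Hence $z_1$ is a
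prime element of $R=F_s[Y]=F_s[z_1,z_2,r]/(z_1z_2-a-br^2)$. Since
$R[1/z_1]=F_s[z_1^{\pm1},r]$, the ring $R$ is factorial by Nagata's
criterion, and $R^\times=F_s^\times$. So $F_s(Y)^\times/F_s^\times$ is a
permutation $\Gamma_F$-module, and its $H^1$ vanishes. Therefore $\Br(F)$
injects into $H^2(\Gamma_F,F_s(Y)^\times)\subset\Br(F(Y))$.
\end{proof}

\section{Proof of Theorem \ref{thmain}}\label{seMain}

Sections \ref{ssH1}--\ref{sshex} prove the following proposition. We deduce
Theorem \ref{thmain} from it in Section \ref{ssend}.

\begin{proposition}\label{pmodel}
$L$ is the function field of a smooth $k$-surface $X$ such that, for every
extension $k'/k$,\\
{\rm(a)} $X(k')\neq\emptyset$ if and only if the attached symbols split
over $k'$;\\
{\rm(b)} if $X(k')\neq\emptyset$, then $X_{k'}$ is $k'$-rational.\\
One can take for $X$ a torsor under a torus if $H=\{1\}$; the norm variety
of the symbol in {\rm(8)}, {\rm(9)}, {\rm(10)} and {\rm(12)}; the product
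$X(K/k,a)\times\bA^1$ in {\rm(11)} and {\rm(13)}; and $\bA^2$ in all other
cases.
\end{proposition}

When $H\neq\{1\}$ it suffices to identify $X$, because (a) is then clear
and (b) follows from Lemma \ref{lrat}. By Theorem \ref{thHa} we may assume
that $H\neq G$. A {\it monomial} is an element of $K^\times x^iy^j$, and
$(i,j)\in M=\bZ^2$ is its {\it exponent}.

\subsection{Normalization of the variables}\label{ssnorm}

For (N1), exchanging $x$ and $y$ exchanges $\lambda$ and $\iota\lambda$,
while replacing $y$ by $1/y$ exchanges $\tau$ and $\iota\tau$. For (N2),
write $\lambda(x)=\gamma x$. Then $\gamma\lambda(\gamma)=1$, and Hilbert's
Theorem 90 gives an invariant multiple of $x$; the same applies to $y$.
Condition (N3) is a rescaling of $y$. For (N4), let $K_2=K$ if $G=C_4$ and
$K_2=K^\lambda$ if $G=D_4$, so that $[K_2:k]=2$. Choose
$t\in K_2\setminus k$ of non-zero trace, and let $\bar t$ be its conjugate.
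Replacing $(x,y)$ by $(tx,\bar ty)$ preserves (N2) and (N3) and replaces
$(a,b)$ by $(t^2a,\bar t^2b)$. Since $t^2\neq\bar t^2$, this achieves (N4)
if $a=b$.

\subsection{The case of $H=\{1\}$}\label{ssH1}

By Galois descent, $X=\Spec K[x^{\pm1},y^{\pm1}]^G$ is a torsor under the
$k$-torus with character lattice $M$. So (b) follows from
Theorem \ref{thVo}. Put $K'=K\otimes k'$, and let $\Phi$ be the set of
$K$-algebra homomorphisms $\phi:K[x^{\pm1},y^{\pm1}]\to K'$. The group $G$
acts on $\Phi$ by $\phi\mapsto g\phi g^{-1}$, and $X(k')=\Phi^G$. We
describe $\phi$ by the units $\xi=\phi(x)$ and $\eta=\phi(y)$.

\smallskip\noindent
\textbf{Case 1:} $G\leq V_4^{(1)}$. For $C_2^{(1)}$, equivariance means
$\xi\,\iota(\xi)=a$ and $\eta\,\iota(\eta)=b$. For $V_4^{(1)}$ we need in
addition $\lambda(\xi)=\xi$ and $\iota\lambda(\eta)=\eta$. For $C_2^{(2)}$
the conditions are $\lambda(\xi)=\xi$ and $\eta\,\lambda(\eta)=b$. This
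gives (1)--(3).

\smallskip\noindent
\textbf{Case 2:} $G=C_2^{(3)}$, $C_4$, $V_4^{(2)}$ or $D_4$. The subgroup
$G_0=G\cap V_4^{(1)}$ has index $2$, and $y=g(x)$ for some
$g\in G\setminus G_0$. An equivariant $\phi$ is therefore determined by its
restriction to $K[x^{\pm1}]$, which may be any $G_0$-equivariant
homomorphism. The conditions are $\xi\,\iota(\xi)=a$ if $\iota\in G$, and
$\lambda(\xi)=\xi$ if $\lambda\in G$. This gives (4) and (5), and there is
no condition for $C_2^{(3)}$.

\smallskip\noindent
\textbf{Case 3:} $\rho^2\in G$. The set $\Phi$ is a torsor under the
$G$-module $\Hom(M,K'^\times)$, and it has a fixed point if and only if its
class in $H^1(G,\Hom(M,K'^\times))$ is zero. By restriction and
corestriction, this can be tested on the Sylow subgroups $\la\rho^2\ra$ and
$P=G\cap\la\tau,\iota\ra$. Rescaling $y$ does not affect $a$ or $c$.

Taking $y=\rho^2(x)$, we see that $\la\rho^2\ra$ has a fixed point if and
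only if $\xi\,\rho^2(\xi)\,\rho^4(\xi)=c$ is solvable. If $\iota\notin G$,
then $P$ is trivial or conjugate in $GL_2(\bZ)$ to $C_2^{(3)}$, so it has a
fixed point. If $G=C_6$, then $P=\la\iota\ra$, and $y=\rho^2(x)$ gives
$b=\rho^2(a)$. The two conditions of Case 1 are then equivalent to each
other. If $G=D_6$, then $P=V_4^{(2)}$ and Case 2 applies. For both groups,
$P$ has a fixed point if and only if $(K/K^\iota,a)$ splits over $k'$. This
gives (6) and (7).

\subsection{The case of $G\leq D_4$ with $\iota\in H$}\label{ssiota}

Put $x'=\iota(x)=a/x$ and $y'=\iota(y)=b/y$. Lemma \ref{linv}, applied to
the variables $x',y$, gives $K(x,y)^{\la\iota\ra}=K(u,v)$, where
\[
u=\frac{y-y'}{x'y-xy'},\qquad v=\frac{x'-x}{x'y-xy'}.
\]
Put
\[
n=au^2-bv^2=\frac{xy-x'y'}{x'y-xy'}.
\]
If $\lambda\in G$, then $\lambda(x)=\ep x$ with $\ep=\pm1$, and $\ep=1$
unless $\lambda\in H$. We also have $\lambda(y)=\ep y'$. This follows from
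(N2) for $G=V_4^{(1)}$, and from $\lambda\tau=\iota\tau\lambda$ for
$G=D_4$. Those of $\lambda,\tau,\sigma$ which belong to $G$ act as follows,
the last line being valid for $G=C_4$ and, when $\ep=1$, for $G=D_4$:
\begin{equation}\label{eqact}
\begin{aligned}
\lambda&:\ a\mapsto a,\ b\mapsto b,&u&\mapsto\ep u/n,&v&\mapsto-\ep v/n,&n&\mapsto1/n,\\
\tau&:\ a\mapsto b,\ b\mapsto a,&u&\mapsto v,&v&\mapsto u,&n&\mapsto-n,\\
\sigma&:\ a\mapsto b,\ b\mapsto a,&u&\mapsto-v/n,&v&\mapsto u/n,&n&\mapsto-1/n.
\end{aligned}
\end{equation}
In particular $ab\in k$.

\smallskip\noindent
\textbf{Case 1:} $H=\la\iota\ra$. If $G=V_4^{(2)}$, then $L$ is
$k$-rational by \eqref{swap}. For the other groups, put
$E=k[\theta]/(\theta^2-ab)$ and
\[
w=au+\theta v\in K(u,v)\otimes E.
\]
This element plays the role of the invariants $(xy\pm a)/(x\pm y)$ used in
\cite[Lemma 2.1]{HK} when $a=b$ and $\ch k\neq2$. By \eqref{eqact},
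\[
w\,\lambda(w)=a,\qquad w\,\sigma(w)=\theta,\qquad\tau(w)=(\theta/a)\,w.
\]
For $G=V_4^{(1)}$ and $G=C_4$, Lemma \ref{ldesc} now gives (8) and (9).

Let $G=D_4$. By (N4), $1+\theta/a$ is a unit of $K\otimes E$. So the two
coordinates of $\tilde w=(1+\theta/a)w=w+\tau(w)$ generate $K(u,v)$ over
$K$. We have $\tau(\tilde w)=\tilde w$ and
\[
\tilde w\,\lambda(\tilde w)=a(1+\theta/a)^2=a+b+2\theta\in E^\times.
\]
Lemma \ref{ldesc} with $K_1=K^\tau$ gives (10).

\smallskip
In the remaining cases $G=D_4$ and $[K:k]=2$.

\smallskip\noindent
\textbf{Case 2:} $H=\la\sigma\ra$. Here $\ep=1$ and $a=b$. Put $r=u/v$ and
$s=1/u$. Then
\[
\sigma(r)=-1/r,\qquad s\,\sigma(s)=-a\bigl(r+\sigma(r)\bigr),\qquad rs=1/v.
\]
By Lemma \ref{linv}, $K(x,y)^H=K(p,q)$ with
\[
p=\frac{1/u-\sigma(1/u)}{r+1/r},\qquad q=\frac{1/v-\sigma(1/v)}{r+1/r}.
\]
On $K(u,v)$, the automorphism $\tau$ commutes with $\sigma$ and exchanges
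$u$ and $v$. So it exchanges $p$ and $q$, and $L$ is $k$-rational by
\eqref{swap}.

\smallskip\noindent
\textbf{Case 3:} $H=\la\lambda,\iota\ra$. If $\ep=1$, then
$K(x,y)^H=K(x+x',y+y')$, and $\tau$ exchanges the two generators. If
$\ep=-1\neq1$, put
\[
p=\frac u{n-1},\qquad q=-\frac v{n+1}.
\]
By \eqref{eqact}, $\lambda$ fixes $p$ and $q$, and $\tau$ exchanges them.
We have $K(u,v)=K(p,q,n)$, and $n$ is a root of
\[
ap^2(T-1)^2-bq^2(T+1)^2-T\in K(p,q)[T].
\]
This polynomial is non-zero, since its value $4ap^2+1$ at $T=-1$ is not
constant. Hence $K(x,y)^H=K(p,q)$. For both values of $\ep$, the field $L$
is $k$-rational by \eqref{swap}.

\smallskip\noindent
\textbf{Case 4:} $H=\la\tau,\iota\ra$. Here $\ep=1$ and $a=b\in k$. Put
$p=x+y$ and $p'=x'+y'=ap/(xy)$. Then $K(x,y)^{\la\tau\ra}=K(p,p')$, and
$\iota$ exchanges $p$ and $p'$. So $K(x,y)^H=K(s,w)$, where
\[
s=p+p',\qquad w=\frac{pp'}{p+p'}=\frac{a(x+y)}{xy+a}.
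\]
We have $\lambda(s)=s$ and $\lambda(w)=a/w$. Thus $L$ is the function field
of $X(K/k,a)\times\bA^1$, which is (13).

\subsection{The case of $G\leq D_4$ with $\iota\notin H\neq\{1\}$}

Every non-trivial normal subgroup of $C_4$ or $D_4$ contains $\iota$. By
(N1) two cases remain, and $[K:k]=2$ in both. We keep the notation
$x'=a/x$, $y'=b/y$.

\smallskip\noindent
\textbf{Case 1:} $G=V_4^{(2)}$ and $H=\la\tau\ra$. Here $a=b$. As above,
$K(x,y)^H=K(x+y,x'+y')$, and $\iota$ exchanges the generators. So $L$ is
$k$-rational by \eqref{swap}.

\smallskip\noindent
\textbf{Case 2:} $G=V_4^{(1)}$ and $H=\la\lambda\ra$. We have
$a,b\in K^\iota=k$. Write $\lambda(x)=\ep x$ with $\ep=\pm1$, and put
$g=\iota\lambda$. By (N2),
\[
\lambda(y)=y',\qquad g(x)=\ep a/x,\qquad g(y)=y.
\]
If $\ep=1$, then $K(x,y)^H=K(x,y+y')$, so $L$ is the function field of
$X(K/k,a)\times\bA^1$. This is (11).

If $\ep=-1\neq1$, write $K=k(\sqrt d)$ and $E=k[\theta]/(\theta^2-bd)$. Put
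\[
w=x\,\frac{\sqrt d\,y+\theta}{\sqrt d\,y-\theta}
=x\,\frac{y+y'}{y-y'}+\frac{2x}{\sqrt d\,(y-y')}\,\theta.
\]
The two coordinates of $w$ generate $K\bigl(y+y',x/(y-y')\bigr)=K(x,y)^H$.
The first expression for $w$ shows that $w\,g(w)=-a$. Lemma \ref{ldesc}
gives (12).

\subsection{The case of $\rho^2\in G$ with $H\neq\{1\}$}\label{sshex}

We must show that $L$ is $k$-rational. The $D_6$-orbit of $(-1,-1)\in M$
consists of the six vectors $\pm(1,0)$, $\pm(0,1)$, $\pm(1,1)$, and the
stabilizer of $(-1,-1)$ is $\la\tau\ra$. Put $z=1/(x\,\tau(x))$ if
$\tau\in G$, and $z=1/(xy)$ otherwise. Then $z$ is fixed by the stabilizer
in $G$ of its exponent, so $G$ permutes the conjugates of $z$ as it
permutes their exponents. After rescaling, $x=\rho^2(z)$ and $y=\rho^4(z)$.
If $G\leq S_3^{(1)}$, the conjugates of $z$ are $x,y,z$. Otherwise there are
three more, $x',y',z'$, with the opposite exponents.

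A normal subgroup of $G$ of order prime to $3$ centralizes $\rho^2$, so it
lies in $\la\iota\ra$. Hence there are two cases.

\smallskip\noindent
\textbf{Case 1:} $H=\la\iota\ra$. Then $G=G^+\times H$ with
$G^+=G\cap S_3^{(1)}$, and $G^+$ acts faithfully on $K$. Since $z'-z$ is a
non-zero constant multiple of $xy-x'y'$, Lemma \ref{linv} shows that
$K(x,y)^H$ is generated by the ratios of $x-x'$, $y-y'$, $z-z'$. These
three elements are permuted by $G^+$. So their $K$-span has a basis
$v_1,v_2,v_3$ of $G^+$-invariant vectors, and $L=k(v_1/v_3,v_2/v_3)$.

\smallskip\noindent
\textbf{Case 2:} $\rho^2\in H$. We first arrange that $G$ permutes
$x^{\pm1},y^{\pm1},z^{\pm1}$. This already holds if $G\leq S_3^{(1)}$.
Otherwise put $d=xx'$, $c=xyz$ and $c'=x'y'z'$. As $\rho^2$ acts trivially
on $K$, we have $d=yy'=zz'$. Hence $d\in k$ and $cc'=d^3$. Multiply $x,y,z$
by $d/c$ and $x',y',z'$ by $d/c'$. The group $G$ still permutes the six
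monomials, and now $xx'=yy'=zz'=d^3/(cc')=1$.

Apply Lemma \ref{lC3} with $F=K$ to the new $x,y,z$. It gives
$K(x,y)^{\la\rho^2\ra}=K(p_1,p_2)$. Elements of the coset
$\tau\la\rho^2\ra$ fix $A_1,A_2$ and exchange $U_1,U_2$. Elements of
$\iota\tau\la\rho^2\ra$ exchange $A_1,A_2$ and fix $U_1,U_2$. Elements of
$\iota\la\rho^2\ra$ exchange both pairs. So each $g\in G$ sends $(p_1,p_2)$
to one of
\[
(p_1,p_2),\qquad(1-p_1,1-p_2),\qquad(p_2,p_1),\qquad(1-p_2,1-p_1).
\]
With $f=p_1+p_2$, it follows that $g(f)\in\{f,2-f\}$ and
$g(p_1)\in\pm p_1+K(f)$. Lemma \ref{lAHK}, applied to $K(f)(p_1)$ and then
to $K(f)$, shows that $L$ is $k$-rational. This completes the proof of
Proposition \ref{pmodel}.\qed

\subsection{End of the proof}\label{ssend}

We work over an arbitrary $k'\supset k$. Proposition \ref{pmodel} gives
(v)$\Rightarrow$(i), and (i)$\Rightarrow$(ii)$\Rightarrow$(iii) is clear.
If $L_{k'}\subset k'(t_1,\ldots,t_m)$, then $L_F\subset F(t_1,\ldots,t_m)$
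for each finite $F/k'$, which gives (iii)$\Rightarrow$(iv).

Assume (iv). Let $(E'/E,e)$ be an attached symbol and $F$ be a residue
field of $E\otimes k'$. The surface $X$ has a point over $L_{k'}$, so the
symbol splits over $L_{k'}$. Therefore the cyclic $F$-algebra defined by
$E'\otimes_EF$ and $e$ has its class in $\Br(L_F/F)=0$. Thus $e$ is a norm
modulo the nilradical of $E\otimes k'$. The nilradical can be non-zero only
in (8)--(10). There it has square zero, and $E'=K_1\otimes E$ with $K_1/k$
separable quadratic. For $\nu$ in the nilradical, $1+\nu$ is the norm of
$1+\xi\nu$, where $\xi\in K_1$ has trace $1$. Hence $e$ is a norm, and (v)
holds.\qed

\section{Proof of Theorem \ref{thiso}}\label{seIso}

We write $\cB_F=\Br(L_F/F)$ for finite extensions $F/k$.

\subsection{Del Pezzo surfaces of degree $6$}\label{ssdP}

In this subsection $H=\{1\}$ and $\rho^2\in G$. Choose monomials
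$x_1,x_2,x_3$ with exponents $(1,0)$, $(0,1)$, $(-1,-1)$ and product $1$.
The closure of the surface $x_1x_2x_3=1$ in $(\bP^1_K)^3$ carries a
semilinear action of $G$. It descends to a del Pezzo surface $Y$ of degree
$6$ over $k$ with function field $L$.

Recall the geometry of $Y_{k_s}$ (see \cite{CTKM,Bl}). It is also the surface
\[
\xi_1\eta_1=\xi_2\eta_2=\xi_3\eta_3\quad\text{in }\bP^2\times\bP^2.
\]
Let $h_1,h_2$ be the classes defining the two maps to $\bP^2$, and
$f_1,f_2,f_3$ those defining the three maps $x_i$ to $\bP^1$. These classes
generate $\Pic(Y_{k_s})$ with the single relation
\[
h_1+h_2=f_1+f_2+f_3,
\]
both sides being the anticanonical class. The $h_i-f_j$ are the classes of
the six lines, which form the boundary of the torus. The group $D_6$ acts
on these classes as the full product of the symmetric groups of
$\{h_1,h_2\}$ and $\{f_1,f_2,f_3\}$.

The two $\Gamma_k$-sets define \'etale $k$-algebras $F_2$ and $F_3$ of
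degrees $2$ and $3$. The algebra $F_3$ is a field, because $\rho^2\in G$.
The maps above descend to morphisms $Y\otimes F_m\to S_m$, where $S_2$ is a
Severi--Brauer surface over $F_2$ and $S_3$ is a conic over $F_3$. Put
$\beta_m=[S_m]\in\Br(F_m)$. Then $3\beta_2=0$ and $2\beta_3=0$.

\begin{lemma}\label{lker}
The group $\cB_F$ is generated by the images of $\beta_2$ and $\beta_3$
under all $k$-homomorphisms $F_2\to F$ and $F_3\to F$. It is zero if
homomorphisms of both kinds exist. If $\beta_2=0$ and $\beta_3=0$, then $L$
is $k$-rational.
\end{lemma}

\begin{proof}
The Picard group is the quotient of a permutation module by a copy of the
trivial module $\bZ$, and $H^1(\Gamma_F,\bZ)=0$. So its invariants are
generated by the orbit sums of the $h_i$ and $f_j$. Modulo the canonical
class, which $\delta$ kills, each orbit sum is $0$, an invariant $h_i$, or
$\pm f_j$ with $f_j$ invariant. The first assertion follows from
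\eqref{eqdelta}. If $h_i$ and $f_j$ are both invariant, the line of class
$h_i-f_j$ is defined over $F$. Then $\delta(h_i)=\delta(f_j)$ is killed by
$3$ and by $2$, so it is zero. The last assertion follows from
Theorem \ref{thmain}.
\end{proof}

Let $Y'$ be a second surface of this kind, with data $(F_m',\beta_m')$. We
write $(F_m,\beta_m)\simeq(F_m',\beta_m')$ if some $k$-isomorphism
$F_m\to F_m'$ carries $\beta_m$ to $\beta_m'$.

\begin{lemma}\label{lboth}
If $(F_m,\beta_m)\simeq(F_m',\beta_m')$ for $m=2$ and $m=3$, then
$Y\simeq Y'$.
\end{lemma}

\begin{proof}
The two isomorphisms determine an element of $D_6$. After the corresponding
change of variables for $Y'$, the two homomorphisms $\Gamma_k\to D_6$
coincide. So the two actions have the same $K$ and $G$, and
$\beta_m=\beta_m'$ for $m=2,3$. The monomials with coefficients in $k_s$
form an extension $\alpha$ of the $\Gamma_k$-module $M$ by $k_s^\times$ for
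$Y$, and an extension $\alpha'$ for $Y'$.

Let $\Div_\partial$ be the group of divisors supported on the six lines.
For $F/k$ finite and separable, $\delta$ is the composite
\[
\Pic(Y_{k_s})^{\Gamma_F}\to H^1(\Gamma_F,M)\to H^2(\Gamma_F,k_s^\times)
\]
of the connecting maps of
$0\to M\to\Div_\partial\to\Pic(Y_{k_s})\to0$ and of $\alpha$. The first map
does not depend on $\alpha$, and the second is additive in $\alpha$. Hence
the action with coefficients $c_j(g)/c_j'(g)$, whose extension class is
$\alpha-\alpha'$, has both Brauer classes equal to zero. By
Lemma \ref{lker}, Theorem \ref{thmain} and Proposition \ref{pmodel}, its
torsor has a $k$-point. This means that $\alpha-\alpha'$ splits. So
$\alpha=\alpha'$ and $Y\simeq Y'$.
\end{proof}

When one of the two classes vanishes, its \'etale algebra can be forgotten.

\begin{lemma}\label{lone}
Let $\{m,n\}=\{2,3\}$. Suppose that $\beta_n=0$, $\beta_n'=0$,
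$\beta_m\neq0$ and $(F_m,\beta_m)\simeq(F_m',\beta_m')$. Then $Y$ and $Y'$
are birational over $k$.
\end{lemma}

\begin{proof}
The field $k$ is infinite, since $\beta_m\neq0$. The algebra $D=F_n$ is a
field: for $n=2$, Lemma \ref{lker} with $F=F_3$ would otherwise give
$\beta_3=0$. By the same lemma, $\beta_m$ vanishes under every homomorphism
of $F_m$ to a finite extension of $D$. So both $Y_D$ and $Y'_D$ are
$D$-rational, by Theorem \ref{thmain} over $k'=D$. We shall construct a
surface $Z$, depending only on $(F_m,\beta_m,D)$, which is birational to
$Y$. The construction uses only the rationality of $Y_D$, so it applies to
$Y'$ as well.

\smallskip\noindent
{\it Step 1.} Let $\pi_1,\ldots,\pi_m:Y_{k_s}\to\bP^{n-1}$ be the maps which
define $S_m$. The Weil restriction $R_{D/k}(Y_D)$ is $k$-rational, so its
$k$-points are dense. Hence there is a $D$-point of $Y$ whose conjugates
$P_1,\ldots,P_n$ lie in the open torus, and such that
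$\pi_i(P_1),\ldots,\pi_i(P_n)$ span $\bP^{n-1}$ for every $i$.

The images of these points are the vertices of a simplex in $S_m$, defined
over $F_m$. Let $S^\circ$ be the complement of its faces, and put
$T_D=R_{D/k}\bG_m/\bG_m$. The automorphism group of $\bP^{n-1}$ with $n$
labelled vertices is the diagonal torus. So $S_m$ with its simplex is the
twist of the projective space of lines in $D\otimes F_m$ by a torsor under
$T_D$, and this torsor is $S^\circ$. The connecting map
$H^1(F_m,T_D)\to\Br(F_m)$ is injective by Hilbert's Theorem 90, and it
sends $S^\circ$ to $\beta_m$, up to a universal sign. Therefore
\[
Z=R_{F_m/k}(S^\circ)/T_D
\]
depends only on $(F_m,\beta_m,D)$. Here $T_D$ acts diagonally, and
$\dim Z=(m-1)(n-1)=2$. The maps $\pi_i$ give a rational map
$Y\dashrightarrow Z$ over $k$. It remains to check over $k_s$ that this map
is birational.

\smallskip\noindent
{\it Step 2: $m=3$, $n=2$.} Let $P_1=(p_1,p_2,p_3)$ and $P_2=(q_1,q_2,q_3)$
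on $x_1x_2x_3=1$, so that $p_i\neq q_i$. Put $t_i=(x_i-p_i)/(x_i-q_i)$. The
map to $Z$ is $(t_1:t_2:t_3)$. The equation of $Y$ becomes
$\prod(q_it_i-p_i)=\prod(t_i-1)$, that is,
\[
\sum_{i=1}^3\Bigl(\frac{q_i}{p_i}-1\Bigr)t_i
=\sum_{i=1}^3\Bigl(\frac{p_i}{q_i}-1\Bigr)\frac{t_1t_2t_3}{t_i}.
\]
All six coefficients are non-zero. So this is an irreducible quadric, which
is smooth at the origin and is not a cone with vertex there. The projection
from the origin is birational.

\smallskip\noindent
{\it Step 3: $m=2$, $n=3$.} In $\bP^2\times\bP^2$, write
$P_j=\bigl((p_{ij})_i,(p_{ij}^{-1})_i\bigr)$. The matrices $(p_{ij})$ and
$(p_{ij}^{-1})$ are invertible, so we may introduce coordinates $s_j,t_j$ by
\[
\xi_i=\sum_jp_{ij}s_j,\qquad\eta_i=\sum_jp_{ij}^{-1}t_j.
\]
The map to $Z$ is $r=(t_1/s_1:t_2/s_2:t_3/s_3)$. Substituting $t_j=r_js_j$,
we get
\[
\xi_i\eta_i=\sum_jr_js_j^2+\sum_{j<l}
\Bigl(r_j\frac{p_{il}}{p_{ij}}+r_l\frac{p_{ij}}{p_{il}}\Bigr)s_js_l.
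\]
The first sum is independent of $i$. So the fibre over $r$ is defined in
the torus $s_1s_2s_3\neq0$ by two linear equations in the coordinates
$(s_1s_2:s_1s_3:s_2s_3)$. At $r=(1,0,0)$, the $2\times2$ minor belonging to
$s_1s_2$ and $s_1s_3$ equals
\[
\pm\det(p_{ij})/(p_{11}p_{21}p_{31})\neq0.
\]
By symmetry, all three minors are non-zero polynomials in $r$. By Cramer's
rule the generic fibre is a single reduced rational point, so the map is
birational.
\end{proof}

\subsection{The four types of fixed fields}

\begin{proposition}\label{ptypes}
$L$ is the function field of a surface of one of the following types:\\
{\rm(A)} a product $C\times\tilde C$ of two conics over $k$;\\
{\rm(B)} $R_{E/k}C$, where $E/k$ is a separable quadratic field extension
and $C$ is a conic over $E$ with $[C]\neq0$;\\
{\rm(C)} $R_{E/k}C$, where $\ch k=2$, $E=k(\sqrt{ab})\neq k$, and $C$ is
the conic of a non-split symbol $(K_1\otimes E/E,a)$ with
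$a,b\in k^\times$; this surface is birational to $N_{K_1/k}(z)=a+br^2$;\\
{\rm(D)} a surface $Y$ as in Section \ref{ssdP} with
$(\beta_2,\beta_3)\neq(0,0)$.
\end{proposition}

\begin{proof}
Rational fields are of type (A), so assume that $L$ is not rational. Rows
(6) and (7) give type (D), by Lemma \ref{lker}. In rows (1)--(5), $G$ acts
semilinearly on $\bP^1_K\times\bP^1_K$. The quotient is of type (A) or (B),
according as $G$ preserves or exchanges the two rulings. Rows (11) and (13)
give type (A). In rows (8)--(10) and (12), the surface $X$ is a dense open
subset of $R_{E/k}C$, where $C$ is the conic of the symbol. If
$\ch k\neq2$, then $E$ is \'etale and we obtain type (A) or (B).

Let $\ch k=2$. In row (8), put $z=1/u$ and $r=v/u$. By \eqref{eqact},
$\lambda(r)=r$ and $z\,\lambda(z)=a+br^2$. So $L$ is the function field of
$N_{K/k}(z)=a+br^2$. It is of type (A) if $ab$ is a square in $k$, by
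Lemma \ref{lquad}, and of type (C) otherwise. In row (9), the unit
$a+\theta$ has norm $(a+\theta)(b+\theta)=\theta(a+b)$. So in both (9) and
(10) we have $X\simeq X(K_1\otimes E/E,e)$ with $e=a+b\in k^\times$. This
is the surface of row (8) for the field $K_1$ and the parameters $e$ and
$ab/e$.
\end{proof}

\subsection{End of the proof}

The implication (i)$\Rightarrow$(ii) is trivial, and
(ii)$\Rightarrow$(iii) holds because $\Br(L_F)\to\Br(L_F(t))$ is injective.
For (iii)$\Rightarrow$(i) we compute $\cB_F$ for $[F:k]\leq3$. Call $F$
{\it special} if $\cB_F$ is larger than the image of $\cB_k$.

\smallskip\noindent
\textbf{Type (A).} By \eqref{eqdelta}, $\cB_F$ is generated by the images
of $[C]$ and $[\tilde C]$. No field is special.

\smallskip\noindent
\textbf{Type (B).} The group $\Gamma_F$ exchanges the two rulings unless
$F\simeq E$. Let $\beta=[C]$ and let $\bar\beta$ be its conjugate. By
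\eqref{eqdelta}, $\cB_E=\la\beta,\bar\beta\ra$, and the image of $\cB_k$ in
it is $\{0,\beta+\bar\beta\}$. So $E$ is the only special field, and the
elements of $\cB_E$ outside this image are $\beta$ and $\bar\beta$.

\smallskip\noindent
\textbf{Type (C).} By Lemma \ref{lquad}, $\cB_F=0$ unless $F\simeq E$, and
$\cB_E=\{0,[C]\}$. So $E$ is the only special field.

\smallskip\noindent
\textbf{Type (D).} We use Lemma \ref{lker}. The $2$-primary part of $\cB_F$
is zero unless $\beta_3\neq0$ and $F\simeq F_3$. In that case its non-zero
elements are the conjugates of $\beta_3$ under ${\rm Aut}_k(F_3)$, because
if $F_3/k$ is Galois, the three conjugates add up to
$\delta(f_1+f_2+f_3)=0$. The $3$-primary part of every $\cB_F$ is zero if
$\beta_2=0$. Suppose that $\beta_2\neq0$, and note that
$\delta(h_1+h_2)=0$. If $F_2=k\times k$, then $\beta_2=(\beta,-\beta)$ and
$\cB_k=\{0,\pm\beta\}$. If $F_2$ is a field, the $3$-primary part of
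$\cB_F$ is zero unless $F\simeq F_2$. It is then $\{0,\pm\beta_2\}$, and
$-\beta_2$ is the conjugate of $\beta_2$.

\smallskip
Thus the groups $\cB_F$ determine the type. It is (D) exactly when some
cubic field is special or some $\cB_F$ has $3$-torsion. Otherwise it is
(A), (B) or (C) according as there is no special field, a separable one, or
an inseparable one.

Now assume (iii), so that $L$ and $L'$ have the same type. In types (B) and
(C), the groups $\cB_F$ determine the pair $(E,[C])$ up to isomorphism, and
hence the surface $R_{E/k}C$. In type (D) they determine which of the
$\beta_m$ are non-zero and, for those, the pair $(F_m,\beta_m)$ up to
isomorphism. So Lemma \ref{lboth} or Lemma \ref{lone} gives $L\simeq L'$.

In type (A) we argue as in \cite{Ko}. Let $C\times\tilde C$ and
$C'\times\tilde C'$ be the two surfaces. The two pairs of classes generate
the same $\bF_2$-vector space. After reordering the factors, we therefore
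have $[C]=[C']$ and $[\tilde C]-[\tilde C']\in\la[C]\ra$. Then $C\simeq C'$,
and $\tilde C\simeq\tilde C'$ over $k(C)$. Hence $L\simeq L'$.

Finally we determine which fields occur. A surface of type (D) contains a
torsor under a torus as an open subset. So does a surface of type (A) or
(B): remove from each conic a reduced separable divisor of degree $2$.
Conversely, a torsor under a two-dimensional torus has a point over the
splitting field $K$ of the torus, by Hilbert's Theorem 90. So it comes from
an action with $H=\{1\}$. In characteristic $2$, each quadric
$N_{K_1/k}(z)=a+br^2$ comes from row (8) with $K=K_1$.\qed

\medskip
{\it Proof of Corollary \ref{cor}.}
(1) The computation above shows that $6\cB_F=0$ for $[F:k]\leq3$. So these
groups vanish, and we apply Theorem \ref{thiso} with $L'=k(x,y)$.

(2) Suppose that every $L_{k_v}$ is rational. Then each attached symbol
$(E'/E,e)$ splits over every $k_v$. Each residue field $F$ of $E$ is a
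global field, and the corresponding cyclic algebra splits over every
completion of $F$. It is split by the Albert--Brauer--Hasse--Noether
theorem. As in Section \ref{ssend}, the symbol splits, so $L$ is rational.
The converse is clear.

(3) The action on $K(x_{n-1},x_n)$ is quasi-monomial over $K^G$. Passing to
the invariants of $N={\rm Ker}\,\varphi$, we obtain an action of $G/N$.
This group has order divisible by $3$, and its non-trivial element $gN$
acts trivially on $K^N$. Such a pair does not appear in the table of
Theorem \ref{thmain}, so the fixed field is rational over $K^G$. If
$n\leq4$, then $K^G$ is $k$-rational by L\"uroth's theorem or
Theorem \ref{thHa}.\qed

\subsection{Examples}

\begin{example}\label{exhex}
Let $G$ be any of the five groups containing $\rho^2$, and let $K_0/k_0$ be
a Galois extension with group $G$, in any characteristic. Let $G$ act on
$K_0(x,y,z)$ by permuting $x^{\pm1},y^{\pm1},z^{\pm1}$ as it permutes
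$\pm(1,0),\pm(0,1),\pm(-1,-1)$. With $c=xyz$ and $K=K_0(c)$, this is a
quasi-monomial action on $K(x,y)$ with $H=\{1\}$. The degree in $c$ of a
norm from $K$ to $K^{\rho^2}$ is divisible by $3$. So $(K/K^{\rho^2},c)$
does not split, and $L$ is not unirational over $k=K^G$. If $\iota\in G$,
then $a=1$.

For $G=C_6$ or $D_6$, let $G$ act instead on $K_0(x,y,x',y')$ by permuting
$x,y,1/(xy)$ and $x',y',1/(x'y')$ as it permutes $(1,0),(0,1),(-1,-1)$ and
their negatives. Take $K=K_0(a,b)$ with $a=xx'$ and $b=yy'$. Now $c=1$,
while $(K/K^\iota,a)$ does not split, since norms have even degree in $a$.
Thus neither symbol in row (7) can be omitted.
\end{example}

\begin{example}\label{exinsep}
Let $k=\bF_2(a,b)$ and $K=\bF_4(a,b)$, with $a,b$ independent variables.
Let $G=V_4^{(1)}$ act by
\[
\iota:x\mapsto a/x,\ y\mapsto b/y,\qquad\lambda:x\mapsto x,\ y\mapsto b/y,
\]
where $\iota$ is trivial on $K$ and $\lambda$ generates $\Gal(K/k)$. This
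is row (8), with $E=\bF_2(a,\theta)$. Norms from $\bF_4(a,\theta)$ have
even degree in $a$, so the symbol does not split and $L$ is of type (C).
Thus $L$ is not $k$-unirational, although $\Br(L_F/F)=0$ for every finite
separable $F/k$ by Lemma \ref{lquad}. Function fields of torsors under
two-dimensional tori are of type (A), (B) or (D). Hence $L$ is not stably
$k$-isomorphic to any of them.
\end{example}

\end{document}
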